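\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\law}{\stackrel{Law}{=}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\hI}{\widehat{I}}
\newcommand{\supxi}{\overline{\xi}_{\infty}}

\begin{document}

\title[Short proofs for exponential functionals]{Short proofs of the integral equation and the three-term factorisation for exponential functionals of L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arista and Rivero showed that the density of the exponential functional of a L\'evy process solves an integral equation involving the renewal measure, and that the functional is distributed as a product of three independent factors. We give short proofs of both theorems in full generality. The equation follows from one change of variables. An application of Tonelli's theorem shows that it has only one solution, as Arista and Rivero conjectured, and the factorisation follows by substituting the product into it. The factorisation of Pardo, Patie and Savov, on which the original proof relies, is obtained along the way.
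\end{abstract}

\maketitle

\section{Introduction}

Let $\xi$ be a L\'evy process on $\R$ with killing rate $q\ge 0$ and lifetime $\zeta$, and take $-\infty$ as its cemetery state. Our only assumption is that either $q>0$, or $q=0$ and $\xi$ drifts to $-\infty$. The \emph{exponential functional}
\[
I=I_\xi:=\int_0^\zeta e^{\xi_s}\,ds
\]
then takes values in $(0,\infty)$ almost surely \cite[Theorem 1]{BY}. The surveys \cite{BY,MS} describe what is known about its law.

Arista and Rivero \cite{AR} proved two main theorems on $I$. The first relates its density $k$ to the renewal measure $U$ of $\xi$:
\begin{equation}\label{eq:density}
\int_t^\infty k(s)\,ds=\int_{\R}U(dy)\,k(te^{-y})\qquad\text{for a.e. }t>0.
\end{equation}
The second is the factorisation into independent terms
\begin{equation}\label{eq:three}
I\law e^{\supxi}\,\frac{I_{-\hH}}{R_H}.
\end{equation}
Here $\supxi$ is the supremum of $\xi$, the subordinators $H$ and $\hH$ are its ladder height processes, and $R_H$ is the residual exponential functional of $H$; see Section~\ref{sec:prelim}. The purpose of this note is to simplify the proofs of both theorems.

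In \cite{AR}, equation \eqref{eq:density} is proved by computing the Laplace transforms of its two sides. We keep the use of the Markov property made there, but need no transform: the equation is the expectation of the change of variables $t=\int_s^\zeta e^{\xi_r}dr$.

The larger saving concerns \eqref{eq:three}, whose proof in \cite{AR} has two inputs. One is an identity for the law of $R_H$, derived from Lamperti's transformation and a quasi-stationary law of a self-similar Markov process. The other, which carries most of the difficulty, is a two-term factorisation of $I$. Pardo, Patie and Savov \cite{PPS} proved it under conditions on $\xi$, through a study of generalised Ornstein--Uhlenbeck processes, and the conditions were relaxed in \cite{PS12}. The general case is due to Patie and Savov \cite{PS13,PS18}, who identified the Mellin transform of $I$ by solving a functional equation in the complex plane with Bernstein-gamma functions.

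We assume neither input. We show that the integral equation determines the law of $I$, which was conjectured in the introduction of \cite{AR}, and check that the right-hand side of \eqref{eq:three} solves it. Every integrand in these proofs is non-negative, so they need no moment condition, approximation or distinction of cases. The only results on L\'evy processes that we quote for them, besides the finiteness of $I$, are the classical Wiener--Hopf factorisation and the theorem of Bertoin and Yor that defines $R_H$.

The plan of checking a product against an equation with a unique solution is that of \cite{PPS}. The equation used there comes from an infinitesimal generator, and uniqueness is proved for $\xi$ with finite mean, among densities with a finite moment of order $-1$. Arista and Rivero mention that the first version of \cite{AR} had a partial uniqueness result for \eqref{eq:density}; as we recall it, that version also used the equation to revisit the two-term factorisation. Our uniqueness proof is the classical computation behind the Feynman--Kac formula, for which see \cite{FP}. What we add is the observation that this computation applies to the Laplace transform of an arbitrary solution, and so removes all restrictions from the plan.

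\medskip
\noindent\textbf{Organisation of the article.}
Section~\ref{sec:prelim} records the facts that we quote. The theorems are stated in Section~\ref{sec:main}, the Mellin transform of $I$ is deduced in Section~\ref{sec:further}, and Section~\ref{sec:proofs} contains all the proofs.

\subsection{Notation and preliminaries}\label{sec:prelim}

Test functions are always Borel and non-negative, and integrals are interchanged by Tonelli's theorem. In an identity in law, the factors of a product or quotient are independent. We write $(\mathcal F_s)$ for the natural filtration of $\xi$. The \emph{renewal measure} $U=U_\xi$ is defined by
\[
\int_{\R}U(dy)\,g(y)=\E\int_0^\zeta g(\xi_s)\,ds .
\]
Subordinators may be killed, and their Laplace exponents are not identically zero. If $\sigma$ is a subordinator with Laplace exponent $\phi$, its renewal measure is denoted by $V_\sigma$ and satisfies
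\begin{equation}\label{eq:LTV}
\int_{[0,\infty)}V_\sigma(du)\,e^{-\lambda u}=\int_0^\infty e^{-s\phi(\lambda)}\,ds=\frac1{\phi(\lambda)},\qquad\lambda>0 .
\end{equation}

\subsubsection{Wiener--Hopf factorisation}
Let $H$ and $\hH$ be the upward and downward ladder height subordinators of $\xi$. (For a compound Poisson process, one is taken weak and the other strict.) Under our assumption, $H$ has a positive killing rate $\kappa$, written $\kappa(q,0)$ in \cite{AR}. The supremum $\supxi=\sup_{s<\zeta}\xi_s$ is the value of $H$ just before it is killed, so
\begin{equation}\label{eq:sup}
\Pp(\supxi\in du)=\kappa\,V_H(du).
\end{equation}
With the usual normalisation of local times, which is also that of \cite{AR}, the Wiener--Hopf factorisation \cite[Chapter VI]{Bertoin} reads
\begin{equation}\label{eq:WH}
\int_{\R}U(dy)\,g(y)=\int_{[0,\infty)}V_H(du)\int_{[0,\infty)}V_{\hH}(dv)\,g(u-v).
\end{equation}
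For $q>0$, this expresses the law $qU$ of $\xi_{\zeta-}$ as that of the difference of the independent variables $\supxi$ and $\supxi-\xi_{\zeta-}$. The case $q=0$ is its monotone limit as $q\downarrow0$.

\subsubsection{Residual exponential functionals}
Let $\sigma$ be a subordinator with Laplace exponent $\phi$. Bertoin and Yor \cite{BY01,BY} proved that exactly one law on $[0,\infty)$ has the moments
\begin{equation}\label{eq:moments}
\E(R_\sigma^n)=\phi(1)\phi(2)\cdots\phi(n),\qquad n\ge1 .
\end{equation}
This defines the \emph{residual exponential functional} $R_\sigma$. The following identity is equivalent to \cite[Lemma 1.2]{AR}, and is due to Hirsch and Yor \cite{HY} when $V_\sigma$ has a density. We shall prove it directly from \eqref{eq:moments}.

\begin{lemma}\label{lem:R}
We have $R_\sigma>0$ almost surely and, for every test function $g$,
\begin{equation}\label{eq:R}
\E\,g(R_\sigma)=\int_{[0,\infty)}V_\sigma(du)\,\E\big(e^{-u}R_\sigma\,g(e^{-u}R_\sigma)\big).
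\end{equation}
\end{lemma}

\section{Main results}\label{sec:main}

\subsection{Integral equation}

We use a form of \eqref{eq:density} that does not mention densities. For a random variable $Y$ with values in $(0,\infty)$, consider the equation
\begin{equation}\label{eq:main}
\E\int_0^Y f(t)\,dt=\int_{\R}U(dy)\,e^y\,\E f(e^yY)\qquad\text{for all test functions }f.
\end{equation}
If $Y$ has a density $k$, then $e^y\,\E f(e^yY)=\int_0^\infty f(t)k(te^{-y})\,dt$. The two sides of \eqref{eq:main} are then the integrals against $f(t)\,dt$ of the two sides of \eqref{eq:density}, so the two equations are equivalent.

\begin{theorem}[Arista and Rivero {\cite[Theorem 2.1]{AR}}]\label{thm:equation}
The exponential functional $I$ solves \eqref{eq:main}. Hence any density $k$ of $I$ satisfies \eqref{eq:density}.
\end{theorem}

\begin{remark}
A density exists unless $\xi$ is an unkilled deterministic drift \cite{BLM,PRS}, but our proofs do not use this. For the negative of a subordinator, \eqref{eq:density} was first obtained in \cite{PRS}. The pathwise identity \eqref{eq:subst} below is used in \cite{AR} with $f$ an exponential. With $f$ a power, it is the standard route to the moment recurrence for $I$; see \cite{CPY,BY}.
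\end{remark}

The converse answers the uniqueness question of \cite{AR}. We know of no earlier proof in this generality.

\begin{theorem}\label{thm:unique}
Every solution $Y$ of \eqref{eq:main} has the law of $I$. In particular, a probability density on $(0,\infty)$ that satisfies \eqref{eq:density} is a density of $I$.
\end{theorem}

\subsection{Three-term factorisation}

The next statement combines the two-term factorisation of \cite{PPS,PS12,PS13,PS18}, in the form quoted in \cite[Theorem 2.4]{AR}, with the three-term factorisation \cite[Theorem 2.5]{AR}.

\begin{theorem}[Pardo, Patie and Savov; Arista and Rivero]\label{thm:fact}
We have $\E(R_H^{-1})=1/\kappa$. If $J_H$ has the law $\Pp(J_H\in dy)=\kappa\,y\,\Pp(1/R_H\in dy)$, then
\[
J_H\law\frac{e^{\supxi}}{R_H}\qquad\text{and}\qquad I\law J_H\,I_{-\hH}\law e^{\supxi}\,\frac{I_{-\hH}}{R_H}.
\]
\end{theorem}

\section{A further consequence}\label{sec:further}

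Since Theorem~\ref{thm:fact} is proved without the Mellin transform of $I$, it can be used to compute that transform. For $\Re z>0$, let $W_\sigma(z)=\E(R_\sigma^{z-1})$ be the Bernstein-gamma function of a subordinator $\sigma$.

\begin{corollary}[Patie and Savov \cite{PS13,PS18}]\label{cor:mellin}
For $0<\Re z<1$,
\[
\E(I^{z-1})=\kappa\,\frac{\Gamma(z)\,W_H(1-z)}{W_{\hH}(z)} .
\]
\end{corollary}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma \ref{lem:R}]
The right-hand side of \eqref{eq:R} is the integral of $g$ against a measure on $[0,\infty)$ with no mass at $0$. By \eqref{eq:LTV} and \eqref{eq:moments}, its moment of order $n$ is $\E(R_\sigma^{n+1})/\phi(n+1)=\E(R_\sigma^n)$ for every integer $n\ge0$. It is therefore the law of $R_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equation}]
The absolutely continuous function $T_s=\int_s^\zeta e^{\xi_r}dr$ decreases from $I$ to $0$, so the substitution $t=T_s$ gives
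\begin{equation}\label{eq:subst}
\int_0^I f(t)\,dt=\int_0^\zeta e^{\xi_s}f(T_s)\,ds .
\end{equation}
On $\{s<\zeta\}$, the conditional law of $e^{-\xi_s}T_s$ given $\mathcal F_s$ is the law of $I$. Taking expectations in \eqref{eq:subst} thus gives \eqref{eq:main} with $Y=I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Let $\varphi(x)=\E(e^{-xY})$. For $f(t)=xe^{-xt}$, equation \eqref{eq:main} becomes
\begin{equation}\label{eq:FK}
1=\varphi(x)+\E\int_0^\zeta\varphi(xe^{\xi_r})\,xe^{\xi_r}\,dr,\qquad x>0 .
\end{equation}
Fix $x>0$ and put $X_s=xe^{\xi_s}$ and $A_s=\int_0^sX_r\,dr$, so that $A_\zeta=xI$. By the Markov property and \eqref{eq:FK} at the point $X_s$,
\[
1=\varphi(X_s)+\E\Big(\int_s^\zeta\varphi(X_r)\,dA_r\,\Big|\,\mathcal F_s\Big)\qquad\text{on }\{s<\zeta\}.
\]
Multiply by the $\mathcal F_s$-measurable variable $e^{-A_s}X_s1_{\{s<\zeta\}}$, take expectations and integrate over $s$. Exchanging the integrals in $r$ and $s$, we get
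\[
\E\int_0^\zeta e^{-A_s}\,dA_s=\E\int_0^\zeta\varphi(X_r)\Big[e^{-A_r}+\int_0^re^{-A_s}\,dA_s\Big]dA_r .
\]
The left-hand side is $1-\E(e^{-xI})$. The square bracket equals $1$, so by \eqref{eq:FK} the right-hand side is $1-\varphi(x)$. Hence $I$ and $Y$ have the same Laplace transform.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fact}]
Let $S$, $R$ and $\hI$ be independent, with the laws of $\supxi$, $R_H$ and $I_{-\hH}$, and put $J=e^S/R$. By \eqref{eq:sup}, Lemma~\ref{lem:R} with $\sigma=H$ and $g(r)=h(1/r)$ says that
\begin{equation}\label{eq:J}
\E\big(J^{-1}h(J)\big)=\kappa\,\E\,h(1/R)
\end{equation}
for every test function $h$. Equivalently, $\Pp(J\in dy)=\kappa\,y\,\Pp(1/R\in dy)$. This proves that $\E(R^{-1})=1/\kappa$ and that $J\law J_H$.

By Theorem~\ref{thm:unique}, it remains to check that $Y=J\hI$ solves \eqref{eq:main}. Let $f$ be a test function and $F(t)=\int_0^tf(s)\,ds$. The process $-\hH$ is killed or drifts to $-\infty$, so Theorem~\ref{thm:equation} applies to it. With the test function $t\mapsto f(ct)$, it gives
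\begin{equation}\label{eq:down}
\int V_{\hH}(dv)\,e^{-v}\,\E f(ce^{-v}\hI\,)=c^{-1}\,\E F(c\hI\,),\qquad c>0 .
\end{equation}
Using the independence of $S$, $R$ and $\hI$, we conclude that
\begin{align*}
\int U(dy)\,e^y\,\E f(e^yY)
&=\int V_H(du)\,e^u\!\int V_{\hH}(dv)\,e^{-v}\,\E f(e^uJe^{-v}\hI\,)&&\text{by \eqref{eq:WH}}\\
&=\int V_H(du)\,\E\big(J^{-1}F(e^uJ\hI\,)\big)&&\text{by \eqref{eq:down}, }c=e^uJ\\
&=\kappa\int V_H(du)\,\E F(e^u\hI/R)&&\text{by \eqref{eq:J}}\\
&=\E F(e^S\hI/R)&&\text{by \eqref{eq:sup}.}
\end{align*}
The last expression is $\E F(Y)$, the left-hand side of \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mellin}]
By the definition of $J_H$, we have $\E(J_H^{z-1})=\kappa\,\E(R_H^{-z})=\kappa\,W_H(1-z)$. Bertoin and Yor \cite{BY01,BY} showed that $R_\sigma I_{-\sigma}$ has the standard exponential law for every subordinator $\sigma$. Hence $W_{\hH}(z)\,\E(I_{-\hH}^{z-1})=\Gamma(z)\neq0$. The formula now follows from $I\law J_HI_{-\hH}$.
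\end{proof}

\end{document}
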